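\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\LL}{\Lambda}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Char}{char}
\DeclareMathOperator{\Fitt}{Fitt}
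\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{Pfaffians and the signed Heegner point main conjectures at inert primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\QQ$ be a semistable elliptic curve, $p\geq5$ a supersingular prime, and $K$ an imaginary quadratic field in which $p$ is inert and over which $E$ has root number $-1$. Under a ramification hypothesis, Burungale, B\"uy\"ukboduk and Lei proved the minus Heegner point main conjecture and one divisibility in the plus conjecture. We give a shorter proof from the same arithmetic inputs. The Fitting ideals of the dual Selmer group are computed by one alternating matrix over the Iwasawa algebra, and the Heegner class is a multiple of its vector of Pfaffians. This replaces the structure theory of bipartite Euler systems and the specialization argument, and it refines the minus conjecture to a formula for the first Fitting ideal.
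\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When an elliptic curve has root number $-1$ over an imaginary quadratic field, Heegner points are expected to determine the size of its Selmer group along the anticyclotomic $\ZZ_p$-extension. We consider a supersingular prime $p$ that is inert in the field, and give a new proof of the main theorem of Burungale, B\"uy\"ukboduk and Lei \cite[Theorem~1.3]{BBL}.

Let $E/\QQ$ be a semistable elliptic curve of conductor $N$, and let $p\geq5$ be a prime of good supersingular reduction, so that $a_p(E)=0$. Let $K$ be an imaginary quadratic field of discriminant prime to $N$ in which $p$ is inert, and let $\epsilon_K$ be its quadratic character. Factor $N=N^+N^-$ into its split and inert parts. Our standing hypotheses are:
\begin{itemize}
\item[(\textbf{H})] $N^-$ has an even number of prime factors.
\item[(\textbf{ram})] $E[p]$ is ramified at every $\ell\mid N^+$, and at every $\ell\mid N^-$ with $\ell^2\equiv1\bmod p$.
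\end{itemize}
Let $K_\infty/K$ be the anticyclotomic $\ZZ_p$-extension, $\Gamma$ its Galois group, and $\LL=\ZZ_p[[\Gamma]]$.

For ordinary primes the Heegner point main conjecture is due to Perrin-Riou \cite{PR}. Howard proved one divisibility \cite{How04}, and later extracted a criterion for equality \cite{How06} from the method of Bertolini and Darmon \cite{BD05}. Burungale, Castella and Kim \cite{BCK} verified that criterion using Zhang's work on Kolyvagin's conjecture \cite{Zha}. For split supersingular primes, Castella and Wan \cite{CW} treated signed versions modelled on Kobayashi's theory \cite{Kob}. The inert case became accessible when Burungale, Kobayashi and Ota \cite{BKO1} proved Rubin's conjecture on local units.

\subsection{Main results}
Let $\fS^\pm$ be the compact signed Selmer groups of $E$ over $K_\infty$, let $\cX^\pm=\Sel_\pm(K_\infty,E)^\vee$ be the Pontryagin duals of the discrete ones, and let $\kappa^\pm\in\fS^\pm$ be the signed Heegner classes of \cite{BBL}. The definitions are recalled in \S\S\ref{sec:Sel}--\ref{sec:Shimura}.

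\begin{theorem}[{\cite[Theorem~1.3]{BBL}}]\label{thm:main}
Under the hypotheses above, the following hold.
\begin{itemize}
\item[i)] The $\LL$-modules $\fS^+$, $\fS^-$, $\cX^+$ and $\cX^-$ have rank one.
\item[ii)] $\Char_\LL(\fS^+/\LL\kappa^+)^2\subset\Char_\LL(\cX^+_{\rm tor})$.
\item[iii)] $\Char_\LL(\fS^-/\LL\kappa^-)^2=\Char_\LL(\cX^-_{\rm tor})$.
\end{itemize}
\end{theorem}

We deduce this from an identity of ideals. We shall construct classes $z^\pm\in\fS^\pm$ with
\begin{equation}\label{eq:kappa}
\kappa^-=z^-,\qquad\kappa^+=(\gamma-1)z^+,
\end{equation}
where $\gamma$ is a topological generator of the decomposition group of $p$ in $\Gamma$. Moreover $\fS^\pm=\Hom_\LL(\cX^\pm,\LL)$, so that $z^\pm(\cX^\pm)$ is an ideal of $\LL$.

\begin{theorem}\label{thm:fitt}
\leavevmode
\begin{itemize}
\item[i)] For each sign, $\cX^\pm$ has rank one, and there is a non-zero $\lambda^\pm\in\LL$ such that
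\[
z^\pm(\cX^\pm)^2=(\lambda^\pm)^2\cdot\Fitt_1(\cX^\pm).
\]
\item[ii)] The element $\lambda^-$ is a unit.
\end{itemize}
\end{theorem}

\begin{remark}\label{rem:inputs}
The arithmetic results that we quote are also inputs to \cite{BBL}. Theorem~\ref{thm:fitt}(i) uses Rubin's conjecture, the results of Bertolini and Darmon on admissible primes, and the Cornut--Vatsal theorem. It already gives parts (i) and (ii) of Theorem~\ref{thm:main} and the inclusion $\subset$ in part (iii).

The equality in (iii) also uses Gross's formula and the rank zero Birch and Swinnerton-Dyer formula for a level-raised newform $g$ and its twist $g\otimes\epsilon_K$ (Theorem~\ref{thm:BSD}). The latter comes from Kato's cyclotomic main conjecture, for which the references are preprints. The form $g$ is covered by \cite[Theorem~A]{CCSS}; see also \cite{CLW}. The twist is covered by \cite[Theorem~1.1]{FW} if $E\otimes\epsilon_K$ has non-split multiplicative reduction at a prime where $E[p]$ is ramified. Otherwise we take the twisted case as \cite[Remark~1.4]{BBL} quotes it from \cite{BSTW,CCSS}; we have neither traced it to a precise statement there nor reproved it. Thus the equality depends on this input exactly as the original proof does.
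\end{remark}

\subsection{Strategy}
Fix a sign, and let $r$ be the dimension of the residual Selmer group. We choose admissible primes $\ell_1,\dots,\ell_r$, each lowering this dimension by one. At each $\ell_i$ a cohomology class has a finite and a singular coordinate. For global classes the finite coordinates can be prescribed freely, and the singular ones are obtained from them by an alternating matrix $A$. The Selmer group is the kernel of $A$.

The reciprocity laws and Cramer's rule for Pfaffians show that the theta elements of levels $\ell_1$, $\ell_1\ell_2\ell_3,\dots$ are proportional to the Pfaffians of a nested sequence of submatrices of $A$. It follows that the Heegner class is the last theta element times the vector of Pfaffians of $A$. The matrix is built over finite quotients of $\LL$, and a convergent subsequence brings us to $\LL$, where we may divide. For the minus sign the last theta element is a unit, by Zhang's argument.

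This dispenses with the following parts of the proof in \cite{BBL}:
\begin{itemize}
\item Howard's structure and rigidity theorems over principal Artinian rings;
\item specialization at families of height one primes, with its local and global control theorems;
\item the parity conjecture, since the argument itself shows that $r$ is odd;
\item the auxiliary primes that make global cohomology free, and the $p$-stabilized theta elements.
\end{itemize}

\subsection{Related works}
Bertolini, Longo and Venerucci \cite{BLV} independently proved Theorem~\ref{thm:main} under somewhat different hypotheses. They run the induction of \cite{BD05} one character at a time and then apply the specialization argument of \cite{MR04,How04}. The trace computation that opens our proof of Proposition~\ref{prop:unit} is in \cite{BLV}. The extra zero for the plus sign is observed in \cite{BBL,BLV}, and Lei and Zhao \cite{LZ} show that the inclusion (ii) is strict.

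Several other ideas are borrowed. The choice of primes combines the use of the socle in \cite{BD05} with the rank lowering of \cite{How06,Zha}. The pairing twisted by complex conjugation is used in \cite{How04}. The signed factorization follows Pollack \cite{Pol} and Darmon--Iovita \cite{DI}, and self-duality of signed conditions goes back to Kim \cite{Kim}. Mazur and Rubin \cite{MR05} describe Selmer modules by skew-Hermitian matrices. Our limit is an elementary form of Taylor--Wiles patching, which Sweeting \cite{Swe} applied to bipartite Euler systems by means of ultrafilters. Fitting ideals are studied through bipartite Euler systems in \cite{DLV}. What we add is the Pfaffian computation along a single chain of primes.

\subsection{Organization}
Sections \ref{sec:notation}--\ref{sec:Sel} set up the local conditions and Selmer groups. Section \ref{sec:Shimura} states the global inputs and constructs the signed elements. Section \ref{sec:Pf} proves the two theorems.

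\section{Notation}\label{sec:notation}

Write $T=T_pE$ and $\LL_n=\LL/p^n$, and let $\m$ be the maximal ideal of $\LL$. The symbol $\doteq$ means equality up to a unit. The representation $G_\QQ\to\mathrm{Aut}(E[p])$ is surjective \cite[Proposition~2.1]{Edi}.

Let $K[p^j]$ be the ring class field of conductor $p^j$, and put $F_m=K_\infty\cap K[p^{m+1}]$ for $m\geq0$. Then $F_0\subset K[1]$, the element $\gamma$ generates $\Gal(K_\infty/F_0)$, and $[F_m:F_0]=p^m$. If $p$ does not divide the class number of $K$, then $F_m$ is the $m$-th layer of $K_\infty/K$. In general we number the layers by conductor in this way, so that global and local signs agree. Put
\[
\omega_m=\gamma^{p^m}-1,\qquad\Phi_m=\frac{\omega_m}{\omega_{m-1}},\qquad
\omega_m^+=\prod_{\substack{2\le j\le m\\ j\ \rm even}}\Phi_j,\qquad
\omega_m^-=\omega_0\prod_{\substack{1\le j\le m\\ j\ \rm odd}}\Phi_j,
\]
so that $\omega_m=\omega_m^+\omega_m^-$. An integer $m\geq0$ has \emph{sign} $\pm$ if $(-1)^m=\pm1$. A finite order character of $\Gamma$ has \emph{sign} $\pm$ if it kills some $\omega_m^\pm$. In particular the trivial character has sign $-$.

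For a finitely generated $\LL$-module $M$ put $T_M=T\otimes_{\ZZ_p}M$, where $G_K$ acts on $M$ by the inverse of the tautological character. A \emph{group ring quotient} of $\LL$ is a ring $R=(\ZZ/p^n)[\Gal(F/K)]$, with $F$ a finite layer of $K_\infty/K$. Such a ring is self-injective, and $R[\m]\simeq\Fp$. Shapiro's lemma gives
\[
H^1(K,T_R)=H^1(F,E[p^n]),\qquad H^1(K_\ell,T_R)=\bigoplus_{w\mid\ell}H^1(F_w,E[p^n]),
\]
where $K_\ell=K\otimes\QQ_\ell$. The projection $\LL_n/\omega_m\to\LL_n/\omega_{m-1}$ induces corestriction, and multiplication by $\Phi_m$ in the other direction induces restriction. We abbreviate $I_n=(p^n,\omega_n)$ and $R_n=\LL/I_n$.

\section{Signed local conditions}\label{sec:local}

In this section we show that the signed conditions at $p$ are self-dual, and give a test for membership in them.

\subsection{Pairings}
Let $R=(\ZZ/p^n)[\Gal(F/K)]$ be a group ring quotient and $\tau$ a complex conjugation. The sum $\langle\ ,\ \rangle_\ell$ of the Tate pairings at the places of $F$ above $\ell$ is perfect, symmetric and $\Gal(F/\QQ)$-invariant. Since $\tau\sigma\tau=\sigma^{-1}$ for $\sigma\in\Gal(F/K)$, the formula
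\[
(x,y)_\ell=\sum_{\sigma\in\Gal(F/K)}\langle x,\sigma\tau y\rangle_\ell\,\sigma
\]
defines a perfect symmetric $R$-bilinear pairing on $H^1(K_\ell,T_R)$. These pairings are compatible with the projections between group ring quotients. Global reciprocity gives
\begin{equation}\label{eq:sum}
\sum_\ell(x,y)_\ell=0\qquad\text{for }x,y\in H^1(K,T_R).
\end{equation}

\subsection{Rubin's decomposition}
As $p$ is supersingular and unramified in $K$, we have $E(K_p)[p]=0$. By d\'evissage and local duality, $H^0(K_p,T_M)=H^2(K_p,T_M)=0$ for finite $M$, and hence for all finitely generated $M$. So $M\mapsto H^1(K,T_M)$ is left exact and $M\mapsto H^1(K_p,T_M)$ is exact. Consequently $\cH=H^1(K_p,T_\LL)$ is free, of rank $\dim H^1(K_p,E[p])=4$, and
\[
H^1(K_p,T_M)=\cH\otimes_\LL M.
\]
The pairings $(\ ,\ )_p$ pass to a perfect pairing $\cH\times\cH\to\LL$.

\begin{defn}
Let $\cL^\pm\subset\cH$ consist of the classes whose specialization at every character of sign $\pm$ lies in the Bloch--Kato subspace $H^1_{\rm f}$.
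\end{defn}

\begin{theorem}[Rubin \cite{Rub}, Burungale--Kobayashi--Ota \cite{BKO1}]\label{thm:Rubin}
The $\LL$-modules $\cL^\pm$ are free of rank two, and $\cH=\cL^+\oplus\cL^-$.
\end{theorem}

This is Rubin's conjecture, induced from the decomposition group to $\Gamma$. It applies because the formal group of $E$ over $K_p$ is the Lubin--Tate group with parameter $-p$. For the cohomological formulation see \cite{BKO2} and \cite[\S7]{BKNO}.

\begin{remark}\label{rem:Col}
In \cite{BBL} the signed conditions are the kernels of surjective Coleman maps $\mathrm{Col}^\pm:\cH\to\LL\otimes\mathcal O_{K_p}$. At a ramified character $\chi$ of sign $\pm$, the value of $\mathrm{Col}^\pm(x)$ is obtained by pairing the specialization of $x$ with a local point. For $x\in\cL^\pm$ these infinitely many values vanish, so $\mathrm{Col}^\pm(x)=0$. The induced surjection $\cH/\cL^\pm\to\LL\otimes\mathcal O_{K_p}$ of free modules of rank two is bijective. Hence the two definitions agree, also modulo $p^n$.
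\end{remark}

\begin{lemma}\label{lem:local}
\leavevmode
\begin{itemize}
\item[i)] For every quotient ring $R$ of $\LL$, the submodule $\cL^\pm\otimes R$ of $\cH\otimes R$ is its own annihilator.
\item[ii)] Let $x\in\cH/p^n$. Suppose that for every $m$ of sign $\pm$, the image of $\omega_m^\mp x$ in $\cH/(p^n,\omega_m)$ lies in the Kummer image of $E(F_m\otimes\QQ_p)$. Then $x\in\cL^\pm/p^n$.
\item[iii)] $\cL^-\otimes_\LL\Fp$ is the Kummer image of $E(K_p)$ in $H^1(K_p,E[p])$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $U_n\subset\cH/p^n$ be the set of $x$ satisfying the hypothesis of (ii). A character of $\Gal(F_m/K)$ either kills $\omega_m^\mp$ or has sign $\pm$. So $\omega_m^\mp\cL^\pm$ maps into $H^1_{\rm f}(F_m\otimes\QQ_p,T)$, which is the Kummer image. Hence $\cL^\pm/p^n\subset U_n$.

We claim that $U_n$ is isotropic. Let $x,y\in U_n$, and suppose that $(x,y)_p=p^ac$ with $a<n$ and $c\in\LL\smallsetminus p\LL$. Let $m\geq1$ have sign $\pm$. The Kummer image is isotropic and $\Gal(F_m/\QQ)$-stable, so $p^a(\omega_m^\mp)^2c=0$ in $\LL_n/\omega_m$. This ring is free over $\ZZ/p^n$, and therefore $\omega_m$ divides $(\omega_m^\mp)^2c$ in the discrete valuation ring $\LL/p$. Since $\omega_m^\mp$ divides $\omega_{m-1}$, the valuation of $c$ in $\LL/p$ is at least $(p-2)p^{m-1}$. This is impossible for large $m$, which proves the claim.

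In particular $\cL^\pm$ is isotropic. It is a direct summand of half the rank, so (i) holds. Then $U_n$, which annihilates $\cL^\pm/p^n$, is contained in it, and (ii) holds. Finally, the specialization of $\cL^-$ at the trivial character is a rank two direct summand of $H^1(K_p,T)$ contained in $H^1_{\rm f}(K_p,T)$. The latter has rank two, so they are equal, and (iii) follows.
\end{proof}

\section{Selmer groups}\label{sec:Sel}

Here we treat the Selmer groups as functors of the coefficient module. Their left exactness is the only control theorem we need. From now on we fix a sign $\pm$ and usually omit it from the notation.

\subsection{Admissible primes}
A prime $\ell\nmid pN$ is \emph{$n$-admissible} if it is inert in $K$, $p\nmid\ell^2-1$, and $a_\ell(E)^2\equiv(\ell+1)^2\bmod p^n$. Let $\fN_n$ be the set of square-free products of such primes, including $1$. We call $S\in\fN_n$ \emph{even} or \emph{odd} according to its number of prime factors.

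Inert primes other than $p$ split completely in $K_\infty/K$. If $\ell$ is $n$-admissible, then $E[p^n]\simeq\ZZ/p^n\oplus\mu_{p^n}$ over $K_\ell$. For a finite $\LL_n$-module $M$ we thus have an isomorphism, natural in $M$,
\[
(v_\ell,\partial_\ell):\ H^1(K_\ell,T_M)=\Hom(K_\ell^\times,M)\oplus(K_\ell^\times\otimes M)\xrightarrow{\ \sim\ }M\oplus M.
\]
The kernel of $\partial_\ell$ consists of the unramified classes. Classes in the kernel of $v_\ell$ are called \emph{ordinary}. Over a group ring quotient of $\LL_n$ both kernels are $\tau$-stable and isotropic. After rescaling $\partial_\ell$ by a unit we therefore have
\begin{equation}\label{eq:hyp}
(x,y)_\ell=v_\ell(x)\partial_\ell(y)+\partial_\ell(x)v_\ell(y).
\end{equation}
The supply of admissible primes comes from Chebotarev's theorem.

\begin{lemma}[{\cite[Theorem~3.2]{BD05}}]\label{lem:Cheb}
For every $n$ and every non-zero $s\in H^1(K,E[p])$, there are infinitely many $n$-admissible primes $\ell$ with $v_\ell(s)\neq0$.
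\end{lemma}

\subsection{Selmer groups with finite coefficients}
Let $S\in\fN_n$ and let $M$ be a finite $\LL_n$-module. For $\ell\mid N^-S$ there is a $G_{K_\ell}$-equivariant surjection $T_M\to M$ with kernel $M(1)$. For $\ell\mid N^-$ it comes from the Tate uniformization. Writing $\mathcal I_w$ for the inertia group at a finite place $w$ of $K$, define
\begin{equation}\label{eq:Sel}
\Sel_S(M)=\ker\Big(H^1(K,T_M)\longrightarrow\big((\cH/\cL)\otimes_\LL M\big)\times\prod_{\ell\mid N^-S}H^1(K_\ell,M)\times\prod_{w\nmid pN^-S}H^1(\mathcal I_w,T_M)\Big).
\end{equation}
Define $\Sel'_S(M)$ in the same way, but with no condition at $p$. Both groups are finite.

\begin{lemma}\label{lem:Sel}
\leavevmode
\begin{itemize}
\item[i)] The functors $\Sel_S$ and $\Sel'_S$ are left exact. In particular $\Sel_S(M)[I]=\Sel_S(M[I])$ for every ideal $I\subset\LL$, and likewise for $\Sel'_S$.
\item[ii)] Over a group ring quotient, the local conditions away from $pS$ are the Kummer conditions of $E$. At every prime $\ell$ the local condition is its own annihilator under $(\ ,\ )_\ell$.
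\end{itemize}
\end{lemma}

\begin{proof}
(i) It suffices to see that every term in \eqref{eq:Sel} is left exact in $M$. We know this for the source. The module $\cH/\cL$ is free, and $H^1(K_\ell,M)=\Hom(G_{K_\ell},M)$. Finally $H^1(\mathcal I_w,T_M)=T_{\mathcal I_w}(-1)\otimes M$, and the module of coinvariants $T_{\mathcal I_w}$ is $\ZZ_p$-free. For $w\mid N^+$ this freeness is the hypothesis (\textbf{ram}).

(ii) At places dividing $N^-$, the Tate uniformization identifies the Kummer image with the image of $H^1(\mu_{p^n})$. At places prime to $pN^-$ the component groups have order prime to $p$, by (\textbf{ram}), so the Kummer image is the unramified subgroup. Kummer images are $\tau$-stable and self-annihilating by Tate duality. The remaining primes are covered by \eqref{eq:hyp} and Lemma~\ref{lem:local}(i).
\end{proof}

\subsection{Iwasawa modules}
Put
\[
\fS=\varprojlim_n\Sel_1(R_n),\qquad\Sel_\pm(K_\infty,E)=\varinjlim_n\Sel_1(R_n),\qquad\cX=\Sel_\pm(K_\infty,E)^\vee.
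\]
The inverse limit is taken along the projections, and the direct limit along $p\Phi_{n+1}:R_n\hookrightarrow R_{n+1}$. Since $\cL$ is $\tau$-stable, Remark~\ref{rem:Col} and Lemma~\ref{lem:Sel}(ii) show that these are the groups of \cite[\S4]{BBL}. We let $\LL$ act on $\cX$ by $(a\xi)(s)=\xi(as)$. The contragredient action gives an isomorphic module, by way of $\tau$.

\begin{lemma}\label{lem:dual}
The $\LL$-module $\cX$ is finitely generated, and $\Sel_1(R_n)=\Hom_\LL(\cX,R_n)$ compatibly with the projections $R_{n+1}\to R_n$. Hence $\fS=\Hom_\LL(\cX,\LL)$.
\end{lemma}

\begin{proof}
For $n'\geq n$ the image of $R_n$ in $R_{n'}$ is $R_{n'}[I_n]$. By Lemma~\ref{lem:Sel}(i), $\cX/I_n\cX$ is the Pontryagin dual of the finite group $\Sel_1(R_n)$, and Nakayama's lemma gives finite generation. Let $t_n:R_n\to\QQ_p/\ZZ_p$ be $p^{-n}$ times the coefficient of the identity. Composition with $t_n$ identifies $\Hom_\LL(\cX,R_n)$ with $(\cX/I_n\cX)^\vee$. The compatibility follows from $t_{n+1}(p\Phi_{n+1}a)=t_n(a\bmod I_n)$.
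\end{proof}

\section{Shimura curves, Shimura sets, and signed elements}\label{sec:Shimura}

This section recalls the Heegner classes and theta elements of Bertolini and Darmon, factors them according to sign, and evaluates the minus theta element modulo $\m$.

\subsection{Special points and reciprocity laws}
Let $S\in\fN_n$. Let $X_S$ be the Shimura curve (for even $S$) or the Shimura set (for odd $S$) of level $N^+$ attached to the quaternion algebra of discriminant $N^-S$. It carries CM points $x_j$ of conductor $p^j$ satisfying
\begin{equation}\label{eq:trace}
u\Tr_{K[p]/K[1]}x_1=T_px_0,\qquad\Tr_{K[p^{j+1}]/K[p^j]}x_{j+1}=T_px_j-x_{j-1}\quad(j\geq1),
\end{equation}
where $u=\#\mathcal O_K^\times/2$ and $T_p$ is the Hecke operator \cite[\S2.4]{BD96}. Under (\textbf{ram}), level raising modulo $p^n$ provides the following maps, through which $T_q$ acts as $a_q(E)$ for all $q\nmid NS$; see \cite[\S\S5, 9]{BD05}, \cite[\S4]{PW} and \cite[\S3]{BLV}.
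\begin{itemize}
\item For even $S$, there is a $G_\QQ$-equivariant surjection $\mathrm{Jac}(X_S)[p^n]\to E[p^n]$. For $S=1$ it comes from a fixed modular parametrization. Let
\[
y_m(S)\in H^1(F_m,E[p^n])
\]
be the image of the Kummer class of $\Tr_{K[p^{m+1}]/F_m}x_{m+1}$. As usual, divisors are given degree zero by the operator $(T_q-q-1)/(a_q(E)-q-1)$, for an auxiliary prime $q$ at which the denominator is prime to $p$.
\item For odd $S$, there is a Hecke eigenfunction $f_S:X_S\to\ZZ/p^n$ that is non-zero modulo $p$. Put
\[
\theta_m(S)=\sum_{\sigma\in\Gal(K[p^{m+1}]/K)}f_S(\sigma x_{m+1})\,\sigma^{-1}|_{F_m}\ \in\ \LL_n/\omega_m.
\]
\end{itemize}

\begin{theorem}[Bertolini--Darmon]\label{thm:BD}
Let $m\geq0$ and $S\in\fN_n$, and let $\ell\nmid S$ be $n$-admissible.
\begin{itemize}
\item[i)] If $S$ is even, then $y_m(S)$ is ordinary at the places dividing $S$ and lies in the local Kummer image of $E$ at all other places.
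\item[ii)] If $S$ is odd, then $\partial_\ell(y_m(S\ell))\doteq\theta_m(S)$ in $\LL_n/\omega_m$.
\item[iii)] If $S$ is even, then $v_\ell(y_m(S))\doteq\theta_m(S\ell)$ in $\LL_n/\omega_m$.
\end{itemize}
\end{theorem}

Parts (ii) and (iii) are the explicit reciprocity laws \cite[Theorems~4.1 and 4.2]{BD05}. Their proofs take place at $\ell$; for the present setting see \cite[\S4]{DI}, \cite[\S4]{PW} and \cite{BLV}. For (i), see the same references and \cite[Lemmas~6--8]{GP}. At $p$, part (i) holds because $\mathrm{Jac}(X_S)[p^n]\to E[p^n]$ extends to the finite flat models over $\ZZ_p$ by Raynaud's theorem, and the Kummer image of an abelian variety with good reduction is the flat cohomology of this model.

\begin{theorem}[Cornut--Vatsal \cite{CV}]\label{thm:CV}
For all sufficiently large $m$, the point of $E(F_m)\otimes\ZZ_p$ that defines $y_m(1)$ has infinite order.
\end{theorem}

\subsection{Signed elements}
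Write $\Sel_S(\LL_n)$ for the inverse limit of the $\Sel_S(R)$ over the finite quotients $R$ of $\LL_n$.

\begin{proposition}\label{prop:signed}
Let $S\in\fN_n$. There is a unique $z(S)\in\Sel_S(\LL_n)$ if $S$ is even, and a unique $\lambda(S)\in\LL_n$ if $S$ is odd, such that for all $m$ of sign $\pm$ we have, over $\LL_n/\omega_m$,
\begin{equation}\label{eq:signed}
\omega_m^\mp z(S)=(-1)^{\lceil m/2\rceil}y_m(S),\qquad\omega_m^\mp\lambda(S)=(-1)^{\lceil m/2\rceil}\theta_m(S).
\end{equation}
If $S\ell\in\fN_n$, then in every finite quotient of $\LL_n$ we have
\begin{equation}\label{eq:rec}
\partial_\ell(z(S\ell))\doteq\lambda(S)\quad(S\text{ odd}),\qquad v_\ell(z(S))\doteq\lambda(S\ell)\quad(S\text{ even}).
\end{equation}
\end{proposition}

\begin{proof}
For even $S$ put $\cG=\Sel'_S$ and $c_m=y_m(S)$. For odd $S$ let $\cG$ be the identity functor and put $c_m=\theta_m(S)$. In both cases $\cG$ is left exact and $c_m\in\cG(\LL_n/\omega_m)$. Since $a_p(E)=0$, the relations \eqref{eq:trace} give
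\begin{equation}\label{eq:norm}
c_0=0,\qquad(c_{m+2}\bmod\omega_{m+1})=-\Phi_{m+1}c_m\quad(m\geq0),
\end{equation}
where $\Phi_{m+1}$ is viewed as a map $\LL_n/\omega_m\to\LL_n/\omega_{m+1}$.

Let $m$ have sign $\pm$. Then $\omega_m^\pm c_m=0$. This is clear for $m=0,1$, and it passes from $m$ to $m+2$ by \eqref{eq:norm}, because $\omega_{m+2}^\pm=\omega_m^\pm\Phi_{m+2}$. Multiplication by $\omega_m^\mp$ identifies $\LL_n/\omega_m^\pm$ with $(\LL_n/\omega_m)[\omega_m^\pm]$. By left exactness there is a unique $e_m\in\cG(\LL_n/\omega_m^\pm)$ with $\omega_m^\mp e_m=(-1)^{\lceil m/2\rceil}c_m$.

Multiplication by $\omega_{m+2}^\mp=\Phi_{m+1}\omega_m^\mp$ is an injection $\LL_n/\omega_m^\pm\to\LL_n/\omega_{m+1}$. By \eqref{eq:norm} it sends $e_m$ and the reduction of $e_{m+2}$ to the same element, so these two are equal. As $\omega_m^\pm\to0$ in $\LL$, the $e_m$ define a unique element over $\LL_n$ satisfying \eqref{eq:signed}. For even $S$ it satisfies the local condition at $p$, by Theorem~\ref{thm:BD}(i) and Lemma~\ref{lem:local}(ii).

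Finally, $v_\ell$ and $\partial_\ell$ are natural in the coefficients. Cancelling the injection $\omega_m^\mp$ in Theorem~\ref{thm:BD}(ii) and (iii) gives \eqref{eq:rec} in $\LL_n/\omega_m^\pm$. For large $m$ this ring surjects onto any given finite quotient of $\LL_n$.
\end{proof}

The classes $z(1)$ are compatible as $n$ varies and define $z=z^\pm\in\fS$. Theorem~\ref{thm:CV} and \eqref{eq:signed} show that $z\neq0$. The classes $\kappa^\pm$ of \cite{BBL} are defined by \eqref{eq:signed} with the factor $\omega_0$ left out of $\omega_m^-$. This gives \eqref{eq:kappa}.

\subsection{The minus theta element at the trivial character}
Let $S\in\fN_n$ be odd. By Ribet and Diamond--Taylor, there are a newform $g\in S_2(\Gamma_0(NS))$ and a prime $\fp\mid p$ of its Hecke field whose residual representation is an extension of scalars of $E[p]$; see \cite[Theorem~2.1]{Zha}. In particular $g$ has square-free level and is non-ordinary at $\fp$. Let $A_g$ be an associated abelian variety with an action of the maximal order of the Hecke field. As in \cite[\S6]{Zha}, let $\Omega_g^{\rm can}$ be the canonical period and let $t_g(\ell)$ be the length of the $\fp$-part of the group of rational components of $A_g$ over $K_\ell$.

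We quote the following consequence of Kato's main conjecture for $g$ and $g\otimes\epsilon_K$. It is the non-ordinary counterpart of \cite[Theorem~7.1]{Zha}. Its sources and status are described in Remark~\ref{rem:inputs}.

\begin{theorem}[rank zero formula]\label{thm:BSD}
If $\Sel_{\fp^\infty}(A_g/K)=0$, then $L(g/K,1)\neq0$ and
\[
\ord_\fp\big(L(g/K,1)/\Omega_g^{\rm can}\big)=\sum_{\ell\mid NS}t_g(\ell).
\]
\end{theorem}

\begin{proposition}\label{prop:unit}
Suppose that the sign is $-$, that $S\in\fN_n$ is odd, and that $\Sel_S(\Fp)=0$. Then $\lambda(S)$ is a unit.
\end{proposition}

\begin{proof}
For a function $\phi$ on $X_S$ put $\mathcal P(\phi)=\sum_{\sigma\in\Gal(K[1]/K)}\phi(\sigma x_0)$. Since $\omega_1^+=1$, equations \eqref{eq:signed} and \eqref{eq:trace} give
\[
\lambda(S)\equiv-\theta_1(S)\equiv\frac{p+1}{u}\,\mathcal P(f_S)\pmod\m.
\]
To see that $\mathcal P(f_S)$ is a unit we follow \cite[\S7]{Zha}. By Lemmas~\ref{lem:local}(iii) and \ref{lem:Sel}(ii), the group $\Sel_S(\Fp)$ is cut out by the ordinary conditions at $S$ and the Kummer conditions of $E$ elsewhere. After extension of scalars these are the Kummer conditions of $A_g[\fp]$, by \cite{GP} and \cite[Theorem~5.2]{Zha}. Hence $\Sel_\fp(A_g/K)=0$, and so $\Sel_{\fp^\infty}(A_g/K)=0$.

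Let $\phi_g$ be a $\fp$-primitive Jacquet--Langlands transfer of $g$ to $X_S$. Gross's formula and the comparison of periods (\cite[Corollary~6.2 and Theorem~6.4]{Zha}, \cite[Theorem~6.8]{PW}) state that
\[
2\ord_\fp\mathcal P(\phi_g)=\ord_\fp\big(L(g/K,1)/\Omega_g^{\rm can}\big)-\sum_{\ell\mid N^-S}t_g(\ell).
\]
By Theorem~\ref{thm:BSD} the right side equals $\sum_{\ell\mid N^+}t_g(\ell)$, which is zero by (\textbf{ram}). By multiplicity one \cite[Theorem~6.2]{PW}, the reductions of $\phi_g$ and $f_S$ differ by a non-zero scalar. Thus $\mathcal P(f_S)$ is a unit.
\end{proof}

\section{The Pfaffian formula}\label{sec:Pf}

We now prove the main results. Put $r=\dim_{\Fp}\Sel_1(\Fp)$, and fix $k$ such that $z$ has non-zero image in $\Sel_1(R_k)$.

\subsection{Rank lowering}

\begin{lemma}\label{lem:chain}
The integer $r$ is odd. For every $n\geq k$ there are distinct $n$-admissible primes $\ell_1,\dots,\ell_r$ such that, with $S_j=\ell_1\cdots\ell_j$, we have $\Sel_{S_r}(\Fp)=0$ and $\lambda(S_j)$ has non-zero image in $R_k$ for every odd $j$.
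\end{lemma}

\begin{proof}
We choose the primes inductively so that $\dim\Sel_{S_j}(\Fp)=r-j$, and so that $z(S_j)$ or $\lambda(S_j)$, whichever is defined, is non-zero over $R_k$. Both properties hold for $S_0=1$. Suppose that they hold for $S=S_j$.

If $j$ is even, some non-zero multiple of $z(S)$ in $\Sel_S(R_k)$ is killed by $\m$. By Lemma~\ref{lem:Sel}(i) it comes from a non-zero class $s\in\Sel_S(\Fp)$ through $\Fp\simeq R_k[\m]$. In particular $j<r$. If $j$ is odd and $j<r$, let $s$ be any non-zero class in $\Sel_S(\Fp)$. In either case Lemma~\ref{lem:Cheb} gives an $n$-admissible prime $\ell=\ell_{j+1}\nmid S$ with $v_\ell(s)\neq0$.

For $c\in\Sel_{S\ell}(\Fp)$, equations \eqref{eq:sum} and \eqref{eq:hyp} and Lemma~\ref{lem:Sel}(ii) give $v_\ell(s)\partial_\ell(c)=0$, so $\partial_\ell(c)=0$. Hence $\Sel_{S\ell}(\Fp)$ is the kernel of $v_\ell$ on $\Sel_S(\Fp)$, which has dimension $r-j-1$.

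If $j$ is even, then $v_\ell(z(S))\neq0$ in $R_k$ by the choice of $s$, and \eqref{eq:rec} shows that $\lambda(S\ell)\neq0$ in $R_k$. If $j$ is odd, then $\partial_\ell(z(S\ell))\doteq\lambda(S)\neq0$ in $R_k$. This completes the inductive step. The process stops at $j=r$, and we have seen that it cannot stop at an even $j$.
\end{proof}

\subsection{An alternating matrix}\label{ss:matrix}
We use two classical identities, valid over any commutative ring. The empty matrix has Pfaffian $1$.
\begin{itemize}
\item[(P1)] Let $B$ be alternating of even size. Then $B^\sharp B=\Pf(B)\cdot\mathrm{Id}$ for an alternating matrix $B^\sharp$ whose $(i,j)$ entry, for $i\neq j$, is up to sign the Pfaffian of $B$ with rows and columns $i,j$ deleted.
\item[(P2)] Let $A$ be alternating of odd size. Let $\pi$ be the column vector whose $i$-th entry is $(-1)^{i-1}$ times the Pfaffian of $A$ with row and column $i$ deleted. Then $\det A=0$, $A\pi=0$, and the adjugate of $A$ is $\pi\pi^{t}$.
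\end{itemize}
For an alternating $r\times r$ matrix $A$ and odd $j$, let $P_j(A)$ be the Pfaffian of the submatrix on the indices $j+1,\dots,r$. Thus $P_1(A)=\pi_1$ and $P_r(A)=1$.

Fix $n\geq k$ and primes as in Lemma~\ref{lem:chain}. Put $R=R_n$, and for odd $j$ let $\lambda_j\in R$ be the image of $\lambda(S_j)$.

\begin{proposition}\label{prop:matrix}
There are an alternating matrix $A\in M_r(R)$ and a vector $b\in R^r$ such that:
\begin{itemize}
\item[i)] $\cX/I_n\cX\simeq\coker A$, and the image of $z(\cX)$ in $R$ is generated by $b_1,\dots,b_r$;
\item[ii)] $Ab=0$ and $b_1\doteq\lambda_1$;
\item[iii)] $P_{j-1}(A)\,\lambda_{j+1}\doteq P_{j+1}(A)\,\lambda_{j-1}$ for every even $j$ with $0<j<r$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $W\subset H^1(K,T_R)$ consist of the classes that satisfy the local conditions of $\Sel_1(R)$ away from $S_r$. Consider the maps $v=(v_{\ell_i})_i$ and $\partial=(\partial_{\ell_i})_i$ from $W$ to $R^r$. The kernel of $v$ is $\Sel_{S_r}(R)$. It vanishes, because its $\m$-torsion is $\Sel_{S_r}(\Fp)=0$. By Lemma~\ref{lem:Sel}(ii), the Selmer group for the Tate-dual local conditions is $\tau\Sel_{S_r}(R)=0$. So $v$ is also surjective, by Poitou--Tate duality \cite[Theorem~2.3.4]{MR04}.

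Put $A=\partial\circ v^{-1}$. Equations \eqref{eq:sum} and \eqref{eq:hyp} give $x^tAy+(Ax)^ty=0$ for all $x,y\in R^r$. As $p$ is odd, $A$ is alternating.

The map $v$ identifies $\Sel_1(R)=\ker\partial$ with $\ker A$. By Lemma~\ref{lem:dual} and the self-injectivity of $R$,
\[
\cX/I_n\cX=\Hom_R(\ker A,R)=\coker A^t=\coker A.
\]
This module is generated by the coordinate functions on $\ker A$. So (i) holds with $b=v(z)$, and (ii) follows from \eqref{eq:rec}.

For (iii), put $x=v(z(S_j))$. The class $z(S_j)$ is ordinary at $\ell_1,\dots,\ell_j$ and unramified at $\ell_{j+1},\dots,\ell_r$. Thus $x_i=0$ for $i\leq j$ and $(Ax)_i=0$ for $i>j$. If $B$ is the submatrix of $A$ on the indices $j,\dots,r$, this says that
\[
B\,(0,x_{j+1},\dots,x_r)^t=((Ax)_j,0,\dots,0)^t.
\]
Multiply by $B^\sharp$ and compare second entries. By (P1) we get $P_{j-1}(A)\,x_{j+1}\doteq P_{j+1}(A)\,(Ax)_j$. Finally $x_{j+1}\doteq\lambda_{j+1}$ and $(Ax)_j\doteq\lambda_{j-1}$, by \eqref{eq:rec}.
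\end{proof}

\subsection{Proof of Theorem~\ref{thm:fitt}}
For each $n\geq k$, lift to $\LL$ the data of Proposition~\ref{prop:matrix}: the alternating matrix $A$, the vector $b$, the elements $\lambda_j$, and the units implicit in (ii) and (iii). The number of entries is independent of $n$, and $\LL$ and $\LL^\times$ are compact. So the lifts converge along a subsequence, and we use the same letters for their limits.

The relations (ii) and (iii) now hold in $\LL$. Each $\lambda_j$ lies outside the open ideal $I_k$, and so is non-zero. Fitting ideals commute with base change and ideals of $\LL$ are closed. Hence (i) gives
\[
\Fitt_i(\cX)=\Fitt_i(\coker A)\quad(i\geq0),\qquad z(\cX)=(b_1,\dots,b_r).
\]

In the fraction field of $\LL$, relation (iii) says that $P_j(A)/\lambda_j$ is independent of the odd index $j$, up to $\LL^\times$. Put $\lambda=\lambda_r$. Comparing $j=1$ with $j=r$ gives
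\[
b_1\doteq\lambda_1\doteq\lambda\,\pi_1,
\]
where $\pi$ is attached to $A$ by (P2). In particular $\pi_1\neq0$. By (P2), the matrix $A$ has rank $r-1$, its kernel over the fraction field is spanned by $\pi$, and
\[
\Fitt_0(\cX)=0,\qquad\Fitt_1(\cX)=(\pi_1,\dots,\pi_r)^2\neq0.
\]
So $\cX$ has rank one. Since $Ab=0$ and $b_1\doteq\lambda\pi_1$, the vector $b$ is a unit multiple of $\lambda\pi$. Therefore $z(\cX)^2=\lambda^2\Fitt_1(\cX)$, which is part (i).

The element $\lambda$ is a limit of lifts of elements $\lambda(S)$ with $\Sel_S(\Fp)=0$. For the minus sign these are units, by Proposition~\ref{prop:unit}. Hence $\lambda^-$ is a unit, which is part (ii).\qed

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\cX$ has rank one, so does $\fS=\Hom_\LL(\cX,\LL)$. This proves (i). Let $\fP$ be any height one prime of $\LL$. Over the discrete valuation ring $\LL_\fP$ we have $\cX_\fP\simeq\LL_\fP\oplus(\cX_{\rm tor})_\fP$. Hence
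\[
\Fitt_1(\cX)_\fP=\Char_\LL(\cX_{\rm tor})_\fP,\qquad z(\cX)_\fP=\Char_\LL(\fS/\LL z)_\fP.
\]
Theorem~\ref{thm:fitt} and \eqref{eq:kappa} now give
\[
\Char_\LL(\fS^+/\LL\kappa^+)^2=\big((\gamma-1)\lambda^+\big)^2\Char_\LL(\cX^+_{\rm tor}),\qquad
\Char_\LL(\fS^-/\LL\kappa^-)^2=\Char_\LL(\cX^-_{\rm tor}),
\]
which proves (ii) and (iii).\qed

\end{document}
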